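\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Urban crime model]{Global classical solutions for the
two-dimensional urban crime model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The global existence of classical solutions to the cross-diffusion model
of Short et al.\ for residential burglary is proved in two space dimensions.
The equations are posed in a rectangle with periodic or no-flux boundary
conditions. The result holds for all sensitivities $\chi<\sqrt5$, including
the value $\chi=2$ of the model, and it needs neither smallness nor symmetry
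of the data nor any damping. For bounded, nondegenerate sources, the solution
is bounded uniformly in time. The proof uses a product of powers of the two
densities as a new unknown, to which the logarithmic De Giorgi--Moser
iteration applies. Its key element is a positive lower bound, uniform in the
length scale, for the mass that a hotspot leaves behind.
\end{abstract}

\maketitle

\section{Introduction}

Burglaries cluster in space and time. Short et al.\ \cite{Sho08} explained
these hotspots by a feedback loop: offenders move towards attractive sites,
and each burglary makes its neighborhood more attractive. The continuum limit
of their lattice model is a Keller--Segel-type system in the plane. Since the
local theory of \cite{RoBe10}, it has been an open question whether a hotspot
can collapse to a singularity in finite time. In this paper, we show that it
cannot.

\subsection{Model equations}

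The offender density $u(x,t)$ and the attractiveness $V(x,t)$ solve the
(scaled) equations
\begin{align}
  \pa_t u &= \Delta u-\chi\diver(u\na\log V)-uV+g_1, \label{1.u}\\
  \pa_t V &= \Delta V-V+uV+g_2\quad\mbox{in }\Omega,\ t>0, \label{1.V}
\end{align}
where $g_1\ge0$ is the rate at which offenders enter, $g_2\ge0$ is the
intrinsic attractiveness, and $\chi>0$ is the sensitivity. The derivation in
\cite{Sho08} yields $\chi=2$. As in most of the analytical literature, both
diffusion constants are equal to one. The domain $\Omega\subset\R^2$ is a
rectangle, and we prescribe
\begin{equation}\label{1.bic}
  u(0)=u^0,\ V(0)=V^0,\quad\mbox{and either periodicity or }
  \pa_\nu u=\pa_\nu V=0\mbox{ on }\pa\Omega.
\end{equation}

The system is critical in two dimensions. The density $u$ acts as a potential
in \eqref{1.V}, and its $L^1$ norm is invariant under parabolic scaling. No
free energy is known for large data.

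\subsection{State of the art}

Local solutions were constructed by Rodr\'{\i}guez and Bertozzi
\cite{RoBe10}. Global classical solutions exist in one space dimension
\cite{RoWi22}. In two dimensions, they were obtained for $\chi<1$
\cite{Fre18} and under smallness conditions on the sensitivity or the data
\cite{AKL21,TaWi21}. For $\chi=2$ and large data, only generalized solutions
were available. In particular, Winkler \cite{Win19} constructed radial
renormalized solutions, without excluding a singularity at the origin.

Other works modify the equations. Porous-medium diffusion was used in
\cite{RoWi20} and a saturating attractiveness in \cite{MPS13}. Superquadratic
logistic damping gives classical solutions \cite{Hei20}, and quadratic
damping was treated very recently in \cite{Le26}; also see \cite{LiXi26}.
The introduction of \cite{Le26} reviews the undamped problem. In three and more
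dimensions, arbitrarily large densities can emerge \cite{FuHe21}.

Large-data regularity was recently proved for several related systems
\cite{AhHw26,SWY26}. There, the signal is produced linearly or is consumed.
In \eqref{1.V}, by contrast, it may grow exponentially at the rate $u$. To our
knowledge, classical solvability of \eqref{1.u}--\eqref{1.V} for $\chi=2$ and
large data has not been established in any two-dimensional domain.

\subsection{Main result and key ideas}

We prove the following theorem.

\begin{theorem}[Global existence and boundedness]\label{thm}
Let $0<\chi<\sqrt5$. Let $u^0\in C^0(\overline\Omega)$ and
$V^0\in W^{1,\infty}(\Omega)$ satisfy $u^0\ge0$ and $V^0>0$ in
$\overline\Omega$, and let $g_1,g_2\ge0$ be locally H\"older continuous in
$\overline\Omega\times[0,\infty)$. In the periodic case, let the data be
periodic. Then \eqref{1.u}--\eqref{1.bic} has a unique global classical
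solution with $u\in C^0(\overline\Omega\times[0,\infty))$ and
$V\in C^0([0,\infty);W^{1,4}(\Omega))$. If, in addition, $g_1$ and $g_2$ are
bounded and $\inf_{t>0}\int_\Omega g_2(t)dx>0$, then
$$
  \sup_{t>0}\big(\|u(t)\|_{L^\infty(\Omega)}
  +\|V(t)\|_{W^{1,\infty}(\Omega)}\big)<\infty.
$$
\end{theorem}

Curved boundaries, unequal diffusion constants, and the range
$\chi\ge\sqrt5$ are not covered; see Remark \ref{rem.scope}.

We estimate logarithms to obtain lower bounds, as do Holzinger and J\"ungel \cite{HoJu19}
for a spin drift-diffusion model. They pass to variables in which the
cross-diffusion terms disappear, and they apply the De Giorgi--Moser method to
the logarithm of the new densities, following \cite{GaGr89}, to obtain a
positive lower bound that is uniform in time. In our blow-up
problem, the lower bound is uniform in the length scale. Our variable is
$\zeta=n^pv^q$, where $n$ is a majorant of $u$ and $v=e^tV$. The supersolution
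property of such products was used by Lankeit and Winkler \cite{LaWi17} for the
logarithmic Keller--Segel system. Iterating on $\zeta$ and $\log\zeta$ as in
\cite{BoGi72,Mos71}, we obtain a weak Harnack inequality whose constant does
not depend on the drift.

Lower bounds prevent blow-up because mass is scale invariant. A singularity
would create hotspots at infinitely many scales. If each of them leaves behind
a fixed amount of mass, the total mass is exhausted. The main difficulty is
that a tiny hotspot might travel very fast and collect the deposited mass
again.

We overcome this by induction on the scale, in two steps. First, assume that
$v$ has a local positive lower bound (Lemma \ref{lem.gain}). If little mass is
left behind, hotspots can cross the region only instantaneously. The gradient
estimate for $\zeta$ forces the set of crossing times to have dimension less
than $1/2$. Then most of the last crossings are not followed by a quick return,
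and they deposit far more mass than assumed. Second, in the general case
(Proposition \ref{prop.lower}), we compare what a returning hotspot can collect
with what it must deposit. An inequality of Li--Yau type \cite{LiYa86} shows
that the deposit is larger.

Section \ref{sec.aux} contains the reformulation and some linear estimates.
The uniform lower bound is derived in Section \ref{sec.unif}, and Section
\ref{sec.proof} completes the proof of Theorem \ref{thm}. The iteration
argument is given in the appendix.


\section{The reformulated equations}\label{sec.aux}

Even reflection reduces the no-flux problem to the periodic one, so we work
with periodic functions on $\R^2$. The usual contraction argument (see, e.g.,
\cite[Lemma 3.1]{BBTW15}) gives a unique classical solution on a maximal
interval $[0,T_{\max})$. It satisfies $u\ge0$ and $V\ge e^{-t}\min V^0$, and
$u$ is unbounded if $T_{\max}<\infty$. Moreover,
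\begin{equation}\label{2.mass}
  \frac{d}{dt}\int_\Omega(2u+V)dx+\int_\Omega(uV+V)dx
  =\int_\Omega(2g_1+g_2)dx.
\end{equation}

Set $v=e^tV$ and $f=u+g_2/V$. On a given bounded time interval, let $n$ solve
the linear equation obtained from \eqref{1.u} by dropping $-uV$, with initial
value $u+1$. Then $u\le n$. After a parabolic rescaling, we arrive at
\begin{equation}\label{2.sys}
\begin{aligned}
  &\pa_tn=\Delta n-\chi\diver(n\na w)+g,\quad \pa_tv=\Delta v+fv,\quad w=\log v,\\
  &0\le g\le1,\quad 0\le f\le n+1.
\end{aligned}
\end{equation}
Indeed, the change of variables $(x,t)\mapsto(rx,r^2t)$ multiplies $n$ and $f$
by $r^2$ and $g$ by $r^4$. Applied to \eqref{2.sys} itself, it improves the
bounds to $g\le r^4$ and $f\le n+r^2$. We may also multiply $v$ by a positive
constant.

In Sections \ref{sec.aux} and \ref{sec.unif}, $(n,v)$ is any positive periodic
classical solution to \eqref{2.sys} on a compact time interval, which is
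assumed to contain all times that occur. Unless stated otherwise, $c,C>0$
depend only on $\chi$. We write $z=(x,t)$, $z'=(x',t')$, etc., and
$$
  Q_r(z)=\overline{B_r(x)}\times[t-r^2,t],\quad
  \bar v_r(z)=\frac1{r^2}\int_{B_r(x)}v(y,t)dy.
$$
Since $\chi<\sqrt5$, we can fix
\begin{equation}\label{2.exp}
  \frac15<p<\min\Big\{\frac12,\frac1{\chi^2}\Big\},\quad
  q=\frac{\chi^2}{2}p(1-p),\quad m=\chi+\frac12,\quad \theta=\frac{5q}{4pm}.
\end{equation}
Then $q<(1-p)/2$ and $\theta<\chi^2/(2\chi+1)<1$. We set $\zeta=n^pv^q$.
By H\"older's inequality,
\begin{equation}\label{2.hoelder}
  \int_{B_r(x)}\zeta(t)\le C\bigg(\int_{B_r(x)}n(t)\bigg)^p r^{2-2p}\,\bar v_r(z)^q.
\end{equation}

\begin{lemma}[Weak Harnack inequality]\label{lem.harnack}
Let $K\ge2$ and $t-Kr^2\le t_0\le t_1=t-r^2/K$. Then
$$
  \sup_{t_0\le s\le t_1}\int_{B_{Kr}(x)}\zeta(s)
  +\int_{t_0}^{t_1}\!\!\int_{B_{Kr}(x)}|\na\sqrt\zeta|^2
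  \le C(K)\int_{B_r(x)}\zeta(t).
$$
This remains true if $n$ is replaced by any nonnegative solution on $[t_0,t]$
to the first equation in \eqref{2.sys} with $g=0$.
\end{lemma}

The proof is given in the appendix.

Next, let $\Gamma$ be the heat kernel of $\R^2$. Since $f\ge0$,
\begin{equation}\label{2.super}
  v(s)\ge\Gamma(s-t)*v(t)\quad\mbox{for }s>t.
\end{equation}
Let $A$ be a closed set such that $f\le\phi(t)$ outside $A$, and fix $t_0$.
The comparison principle gives, for $t>t_0$,
\begin{equation}\label{2.repr}
  U\le v\le Ue^{\int_{t_0}^t\phi},\quad U(z)=\int\Gamma(z-z')d\mu(z'),\quad
  \mu=v(t_0)\otimes\delta_{t_0}+fv\,1_{A\cap\{t>t_0\}}.
\end{equation}
We call the two terms of $\mu$ the {\em initial part} and the {\em source
part}. An {\em $r$-cell} is a set $Q=\overline{B_{r/2}(y)}\times[s-r^2,s]$. If
$z$ is a latest point of $A\cap Q$, Duhamel's formula shows that
\begin{equation}\label{2.cell}
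  \iint_{A\cap Q}fv\le Cr^2\bar v_r(z).
\end{equation}

\begin{lemma}[Gradient estimates]\label{lem.grad}
Let $v$ be a bounded positive solution to $\pa_tv=\Delta v+fv$ on $[t_0,t_1]$,
where $t_1-t_0\le256r^2$ and $f\ge0$ is bounded and measurable. Let
$f\le\eta r^{-2}$ outside $A$, with $\eta\le1$, and let $w=\log v$.
\begin{enumerate}[\rm(i)]
\item If $t\ge t_0+r^2$ and $A$ does not meet the interior of $Q_r(z)$, then
$v(z)\le C\bar v_r(z)$, and there is $Y\ge|\na\log U|$ such that, at $z$,
$$
  \frac{\Delta U}{U}\ge Y^2-\frac{2Y}r-\frac1{r^2},\quad
  |\na w-\na\log U|\le C\eta\Big(Y+\frac1r\Big).
$$
\item If, in addition, $\bar v_r(y,t)\le K^{1+|y-x|/r}v(z)$ for all $y$, where
$K\ge2$, then $|\na w(z)|\le Cr^{-1}\log K$.
\item If $A=\emptyset$, then
$\|\na w(t)\|_\infty\le(1+C\eta)\|\na w(t_0)\|_\infty+C\eta/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=1$. For a pole $z'$ in \eqref{2.repr}, write $(y,s)=z-z'$ and
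$\xi=-y/(2s)$. Let $\langle\cdot\rangle$ be the mean with respect to the
probability measure $\Gamma(z-z')d\mu(z')/U(z)$, and set
$Y^2=\langle|\xi|^2\rangle$. Then $\na\log U=\langle\xi\rangle$ and
$\Delta U/U=\langle|\xi|^2-1/s\rangle$.

(i) Every pole satisfies $s\ge1$ or $|y|\ge1$. Hence, $1/s\le1+2|\xi|$ and
$\Gamma(y,s)\le C\int_{B_1(y)}\Gamma(s)$. This gives the bounds for $\Delta U$
and $v$. The function $v-U$ solves the heat equation with a source between $0$
and $C\eta U$, so that
\begin{equation}\label{2.duh}
  |\na(v-U)(t)|\le C\eta\int_0^{t-t_0}|\na\Gamma(\sigma)|*U(t-\sigma)d\sigma.
\end{equation}
The probability density
$y'\mapsto\Gamma(y',\sigma)\Gamma(y-y',s-\sigma)/\Gamma(y,s)$ has mean
$\sigma y/s$ and total variance at most $4\sigma$. Therefore,
$|\na\Gamma(\sigma)|*\Gamma(s-\sigma)\le(|\xi|+\sigma^{-1/2})\Gamma(s)$, and
$|\na(v-U)|\le C\eta(Y+1)U$. Together with $U\le v\le(1+C\eta)U$, this proves (i).

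(ii) If $|\xi|\ge M\ge1$, then $|y|\ge1$ and
$|\xi|^2\Gamma(y,s)\le|\xi|^3e^{-|y||\xi|/2}\le Ce^{-M|y|/4}$. Moreover,
$\mu(B_1(y')\times[t_0,t])\le C\bar v_1(y',t)$ for all $y'$. For $M=C\log K$,
these poles contribute at most $C$ to $Y^2$. Thus, $Y\le C\log K$.

(iii) Let $\beta=\|\na w(t_0)\|_\infty$. Then $|\na\log U|\le\beta$. Integration
by parts shows that the probability density
$y\mapsto\Gamma(y,\sigma)U(x-y,t-\sigma)/U(z)$ satisfies
$\mathbb E|y|^2\le4\sigma+2\sigma\beta\,\mathbb E|y|$. Hence, the integrand in
\eqref{2.duh} is at most $(\beta+\sigma^{-1/2})U(z)$, and we conclude as before.
\end{proof}

Part (ii) applies whenever $f\le r^{-2}$ in $Q_r(z)$, since $A$ may be taken as
the complement of the interior of $Q_r(z)$. If $|\na w|\le1/\rho$ in
$Q_\rho(z)$, the local maximum principle and the Harnack inequality
\cite{ArSe67}, \cite[Chapter VI]{Lie96} state that
\begin{align}
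  n(z)&\le C\bigg(\rho^{-4}\iint_{Q_\rho(z)}n^p\bigg)^{1/p}+C\rho^2\|g\|_\infty,
  \label{2.max}\\
  n(x,t-\rho^2/2)&\le C\inf_{B_{\rho/2}(x)}n(t)+C\rho^2\|g\|_\infty. \label{2.har}
\end{align}

Finally, we need to follow portions of the mass. A {\em particle} is a
solution to $dX_t=\chi\na w(X_t,t)dt+\sqrt2\,d\mathcal B_t$, where $\mathcal B$
is a Brownian motion. We release particles at the initial time with density $n$
and afterwards at the rate $g$. This defines a $\sigma$-finite measure
$\mathbf P$ on paths, which has the Markov property and satisfies
$\mathbf P(X_t\in dx)=n(x,t)dx$.


\section{Uniform estimates}\label{sec.unif}

The mass left behind near $z$ at the scale $r$ is measured by the
scale-invariant quantity
$$
  Z(z,r)=\bigg(\frac1{r^{2-2p}\,\bar v_r(z)^q}\int_{B_r(x)}\zeta(t+r^2)\bigg)^{1/p}.
$$
We call the pair $(z,r)$ {\em regular} if
$$
  \bar v_r(y,s)\le K_0^{1+|y-x|/r}\,\bar v_r(z)
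  \quad\mbox{for }y\in\R^2,\ |s-t|\le16r^2,
$$
where $K_0$ is the absolute constant determined in the next proof.

\begin{lemma}[Selection of a regular pair]\label{lem.select}
Let $K\ge2$, $0<\eps\le1$, $a>0$, and $2r^2\le\vartheta\le1$. For
$|s-t|\le16r^2$, assume that $f\ge\vartheta r^{-2}$ on a closed set $A$, that
$f\le r^{-2}$ outside $A$, and that $\bar v_r(y,s)\le aK^{|y-x|/r}$. Let
$A\cap Q_r(z)\ne\emptyset$ and $\bar v_r(z)\ge\eps a$. Let
$\Lambda\ge C(K)\log(2/\eps)$ and $\rho=r/\Lambda$. Then there is $z'\in A$
such that $(z',\rho)$ is regular,
$$
  |x'-x|\le\Lambda r,\quad -11r^2\le t'-t\le r^2/8,\quad
  \bar v_\rho(z')\ge\eps^{5/4}\Lambda^{-3}a,
$$
and either $f(z')\ge\rho^{-2}$ or $Z(z',\rho)\ge c\vartheta\Lambda^{-2}$.
\end{lemma}

\begin{proof}
{\em Step 1: Passing to the scale $\rho$.} Let $r=a=1$ and $z=0$. In this
step, the constants depend on $K$. We claim that there is $z_1\in A$ with
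\begin{equation}\label{3.z1}
  |x_1|\le C\log(2/\eps),\quad -10\le t_1\le0,\quad
  \bar v_\rho(z_1)\ge c\eps^{5/4}\Lambda^{-2}.
\end{equation}
We use \eqref{2.repr} with $t_0=-10$. One of the two parts contributes at
least $c\eps$ to $\bar v_1(0)$.

Suppose that it is the source part. By the Gaussian decay of $\Gamma$, sources
beyond the distance $C\log(2/\eps)$ are negligible, and some set
$B_1(y)\times[-10,0]$ within this distance has source mass at least $c\eps$.
We cover it by $C\Lambda^4$ $\rho$-cells and apply \eqref{2.cell} to the
heaviest one.

Otherwise, $\int e^{-|y|^2/41}v(y,-10)dy\ge c\eps$. Since
$\frac1{41}>\frac45\cdot\frac1{35}$, H\"older's inequality and the upper bound
for $\bar v_1$ give $\int e^{-|y|^2/35}v(y,-10)dy\ge c\eps^{5/4}$. By
\eqref{2.super}, $v\ge c\eps^{5/4}$ in $B_2\times[-1,0]$, and any
$z_1\in A\cap Q_1(0)$ satisfies \eqref{3.z1}.

{\em Step 2: Maximization.} We rescale such that $\rho=1$, $z_1=0$, and
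$\bar v_1(0)=1$. For $|s|\le\Lambda^2$, we have $f\le\Lambda^{-2}$ outside $A$
and, by \eqref{3.z1} and the choice of $\Lambda$,
$\bar v_1(y,s)\le e^{\Lambda/8+|y|/2}$. Let $z_2$ maximize
$\bar v_1(y,s)e^{-|y|-|s|}$ over $A\cap\{|s|\le\Lambda^2\}$, and set
$b=\bar v_1(z_2)\ge1$. Then $|x_2|/2+|t_2|\le\Lambda/8$, and
$\bar v_1(y,s)\le be^{|y-x_2|+|s-t_2|}$ on this set. We claim that
\begin{equation}\label{3.reg}
  \bar v_1(y,s)\le C^{1+|y-x_2|}b\quad\mbox{for }|s-t_2|\le20,
\end{equation}
with an absolute constant. We use \eqref{2.repr} with $t_0=-\Lambda^2$, so that
$v\le e^2U$. For a pole $(y',s')$, let $d=|y'-x_2|$ and $\tau=t_2-s'$.

If $\tau\ge40$ and $d\le100\tau$, a comparison of the exponents gives
$\Gamma(y-y',s-s')\le C^{1+|y-x_2|}\Gamma(x-y',\tau)$ for all $x\in B_1(x_2)$.
Thus, the contribution of these poles obeys \eqref{3.reg}.

All other poles satisfy $\tau\le40+d/100$. Their mass over a unit disk at
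distance $d$ is at most $Cbe^{2d}$. For the source part, this follows from
\eqref{2.cell}, and for the initial part from $d\ge\Lambda^2/2$. If
$d\ge2|y-x_2|+2$, the integral of their kernel over $B_1(y)$ is at most
$\exp(-d^2/(16(60+d/100)))\le Ce^{-3d}$. Summing over $d$ proves \eqref{3.reg}.

{\em Step 3: The alternative.} Let $A'=\{f\ge1\}\subset A$. We use
\eqref{2.repr} with $A'$ and $t_0=t_2-4$. If the source part contributes at
least $cb$ to $\bar v_1(z_2)$, then \eqref{3.reg} and \eqref{2.cell} provide
$z'\in A'$ with $|x'-x_2|\le C$, $|t'-t_2|\le4$, and $\bar v_1(z')\ge cb$.

Otherwise, $\int_{B_C(x_2)}v(t_2-4)\ge cb$, and hence $v\ge cb$ in
$B_3(x_2)\times[t_2-2,t_2+2]$. If $A'$ meets
$\overline{B_2(x_2)}\times[t_2-2,t_2+2]$, we choose $z'$ in the intersection.
If not, we set $z'=z_2$. In the last case, Lemma \ref{lem.grad} (ii) bounds
$\na w$ in $B_1(x_2)\times[t_2-1,t_2+1]$. In the original units,
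$n(z_2)\ge\vartheta r^{-2}/2\ge1$, while $\rho^2\|g\|_\infty\le\Lambda^{-2}$.
Therefore, \eqref{2.har} and Lemma \ref{lem.harnack} give
$Z(z',\rho)\ge c\vartheta\Lambda^{-2}$.

In every case, $\bar v_1(z')\ge cb$, and $(z',\rho)$ is regular by
\eqref{3.reg} for an absolute constant $K_0$.
\end{proof}

We prove by induction on $r$ the following property:
\begin{equation}\tag{P$_{\lambda,r}$}
  Z(z,\rho)\ge\lambda\quad\mbox{for all regular pairs $(z,\rho)$ with
  $\rho\le r$ and }f(z)\ge\rho^{-2}.
\end{equation}
If (P$_{\lambda,\rho}$) holds with $\lambda\le1$, then the point $z'$ in Lemma
\ref{lem.select} satisfies $Z(z',\rho)\ge c\lambda\vartheta\Lambda^{-2}$ in both
cases. Consequently,
\begin{equation}\label{3.spot}
  \int_{B_\rho(x')}\zeta(t'+\rho^2)
  \ge c(\lambda\vartheta)^p\Lambda^{-5}\eps^{5q/4}r^{2-2p}a^q.
\end{equation}
The condition $2r^2\le\vartheta$ refers to the original units. In the rest of
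this section, it is satisfied since all radii are at most $\lambda$ in these
units and $\lambda$ is small.

\begin{lemma}[Gain under a lower bound for $v$]\label{lem.gain}
For all $K,G\ge2$, there is $\lambda_0>0$ with the following property. Let
$r\le\lambda\le\lambda_0$ and let {\rm(P$_{\lambda,r}$)} hold. Assume that
$f(z)\ge K^{-1}r^{-2}$ and, for some $a>0$ and all $|s-t|\le r^2$,
$$
  v(s)\ge a\ \mbox{ in }B_r(x),\quad
  \bar v_r(y,s)\le K^{1+|y-x|/r}a\ \mbox{ for }y\in\R^2.
$$
Then $\int_{B_r(x)}\zeta(t+r^2)\ge(G\lambda)^pr^{2-2p}a^q$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\lambda=\lambda_j\to0$.
We omit the index $j$ and rescale such that $r=a=1$ and $z=0$. Then
$g\le\lambda^4$ and $f\le n+\lambda^2$. In this proof, the constants depend on
$K$ and $G$, but not on $j$ or on the small parameter $\gamma>0$. By Lemma
\ref{lem.harnack}, $F=\zeta/\lambda^p$ satisfies
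\begin{equation}\label{3.F}
  \sup_{-1\le t\le3/4}\int_{B_1}F(t)+\int_{-1}^{3/4}\!\!\int_{B_1}|\na\sqrt F|^2\le C,
  \quad (n/\lambda)^p\le F\ \mbox{ in }B_1.
\end{equation}
We pass to a subsequence such that the supremum of $f$ converges in
$[0,\infty]$ on each set of a countable base of open sets. Let $S$ be the
relatively closed set of points of $B_1\times(-1,3/4)$ for which this limit is
infinite in every neighborhood. By Lemma \ref{lem.grad} (ii) and \eqref{2.max},
\begin{equation}\label{3.off}
  n/\lambda\mbox{ is bounded on compact sets disjoint from }S.
\end{equation}
In particular, $f\to0$ on such sets, and $0\in S$. Let $E$ be the projection of
$S\cap(\overline{B_{1/2}}\times[-\frac12,\frac12])$ to the time axis.

{\em Step 1: Mass near $S$.} Let $z\in S$ with $|x|,|t|\le1/2$. We claim that for
$h\le h_0(\gamma)$ and large $j$,
\begin{align}
  \int_{B_R(x)}n(t+R^2)&\ge\lambda h^{C\gamma}
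  &&\mbox{for some }R\in[h^{1+\gamma},h], \label{3.near1}\\
  \int_{B_h(x)}F(s)&\ge h^{2-2p+C\gamma}
  &&\mbox{for all }s\in[t+h^2,t+2h^2]. \label{3.near2}
\end{align}
Let $\ell=\log^2(1/h)$ and consider the radii $r_i=h^{1+\gamma}\ell^i\le h$.
Their number tends to infinity as $h\to0$, while
$a_i=\bar v_{r_i}(x,t+r_i^2/2)\in[1,Ch^{-4}]$. Hence,
$a_{i+2}\le h^{-\gamma}a_i$ for some $i$. Set $a=C\ell^4a_{i+2}$. By
\eqref{2.super}, $\bar v_{r_i}(y,s)\le a$ for $|y-x|\le r_{i+2}$ and
$|s-t|\le r_{i+2}^2/4$. For the remaining $y$, we have
$\bar v_{r_i}(y,s)\le h^{-4}K^{1+|y|}\le2^{|y-x|/r_i}$. Thus, Lemma
\ref{lem.select} applies at $(x,t+r_i^2/2)$ with $r=r_i$,
$A=\{f\ge r_i^{-2}\}$, $\eps=h^{2\gamma}$, and $\Lambda=C\log(1/h)$. The
right-hand side of \eqref{3.spot} is at least $\lambda^ph^{2-2p+C\gamma}a^q$.
Lemma \ref{lem.harnack} with radius $h$ gives \eqref{3.near2}. The same lemma
with radius $R=r_{i+1}$, combined with \eqref{2.hoelder}, gives \eqref{3.near1}.

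The embedding $H^1\hookrightarrow L^k$ for all $k<\infty$ implies that
$h^{-2}\int_{B_h(x)}F\le h^{-\gamma}\|\sqrt F\|_{H^1(B_1)}^2$ for small $h$.
We apply this and \eqref{3.near2} at a maximal $h^2$-separated set of times in
$E$. Then \eqref{3.F} yields $|E|h^{-2p+C\gamma}\le C$. We conclude that $|E|=0$.

{\em Step 2: Instantaneous crossing.} If $(x,t)\in S$, $|x|<s<1/2$, and
$0\le t<1/2$, then $S$ meets $\pa B_s\times\{t\}$. Otherwise, since $|E|=0$,
there are $t'<t<t''$ such that $S$ avoids the parabolic boundary of
$B_s\times(t',t'')$. By \eqref{3.off}, $n\to0$ in a fixed neighborhood of this
boundary. For large $j$, there is a first point in the cylinder at which $n=1$.
We have $f\le2$ in a backward cylinder of fixed size around that point. Lemma
\ref{lem.grad} (ii) and \eqref{2.max} then give $1\le C\lambda$, which is
impossible.

{\em Step 3: Mass left by the last crossings.} Fix $t_1\in(0,\frac12)\setminus E$.
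For $0<s<1/2$, let $\tau(s)\in[0,t_1)$ be the last time before $t_1$ at which
$S$ meets $\overline{B_s}$. The function $\tau$ is nondecreasing. By Step 2,
there is $x_s\in\pa B_s$ with $(x_s,\tau(s))\in S$. For $0<h<H\le H_0(\gamma)$,
we call $s\le1/4$ {\em good} if
$$
  \tau(s+2R^{1-\gamma})\le\tau(s)+R^2/2\quad\mbox{for }h^{1+\gamma}\le R\le2H.
$$
Let $s$ be good, let $R$ be in this range, and let $t=\tau(s)+R^2\le t_1$. If
$|y-x_s|\le R^{1-\gamma}$, then $Q_{R/2}(y,t)\cap S=\emptyset$. Therefore, by
Lemma \ref{lem.grad} (ii), for large $j$,
\begin{equation}\label{3.drift}
  |\na w(y,t)|\le CR^{-1}\log(1/R).
\end{equation}
Consider the particles counted by \eqref{3.near1} at $(x_s,\tau(s))$. With
probability at least $1/2$, their subsequent Brownian increments are bounded by
$\sqrt\sigma\log(1/\sigma)$ for all time lags $\sigma\le4H^2$. In view of
\eqref{3.drift}, the event
$$
  \mathcal E_s=\big\{|X_t-x_s|\le\tfrac14(t-\tau(s))^{(1-\gamma)/2}
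  \mbox{ for all }t\le t_1\mbox{ with }h^2\le t-\tau(s)\le4H^2\big\}
$$
has measure $\mathbf P(\mathcal E_s)\ge\lambda h^{C\gamma}$.

Let $\Sigma$ be a measurable set of good radii, and let $t_2\le t_1$ satisfy
$h^2\le t_2-\tau(s)\le4H^2$ on $\Sigma$. If $s,s'\in\Sigma$ and
$s'-s>h^{1-\gamma}$, then $\mathcal E_s$ and $\mathcal E_{s'}$ are disjoint.
Indeed, let $R^2=\tau(s')+h^2-\tau(s)$. For a path in both events, its position
at time $\tau(s')+h^2$ shows that $s'-s\le R^{1-\gamma}/2$. As $s$ is good, we
obtain $R^2\le2h^2$ and hence $s'-s\le h^{1-\gamma}$. Summing over a maximal
$2h^{1-\gamma}$-separated subset $\Sigma'$ of $\Sigma$, we find that
\begin{equation}\label{3.left}
  \int_W\frac{n(t_2)}\lambda\ge|\Sigma|h^{-1+C\gamma},\quad
  W=\bigcup_{s\in\Sigma'}\big\{|y-x_s|\le\tfrac14(t_2-\tau(s))^{(1-\gamma)/2}\big\}.
\end{equation}

{\em Step 4: There are few crossing times.} Let $d(t_1)=t_1-\tau(1/8)$. Since
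$p>1/5$, we can fix $\beta$ with $1/2<\beta<2p/(1-p)$. We claim that, if $d(t_1)$
is small,
\begin{equation}\label{3.energy}
  \liminf_{j\to\infty}\|\sqrt{F(t_1)}\|_{H^1(B_1)}^2\ge d(t_1)^{-\beta}.
\end{equation}
There is a dyadic number $H\le d(t_1)^{1/2}$ such that
$J=\{s\in[\frac18,\frac14]:H^2\le t_1-\tau(s)<4H^2\}$ has length at least
$cH^\gamma$. On $(\inf J,\frac12)$, $\tau$ increases by at most $4H^2$. By the
weak $L^1$ maximal inequality, at least half of the points $s\in J$ satisfy
$\tau(s+\sigma)-\tau(s)\le CH^{2-\gamma}\sigma$ for $0<\sigma<1/4$. These points
are good for $h=H^{2-8\gamma}$.

Let $\rho=cH/\log(1/H)$ and $t_2=t_1-\rho^2/2$. We divide $[\frac18,\frac14]$
into intervals of length $H$. At least $cH^{\gamma-1}$ of them contain a set
$\Sigma\subset J$ of good radii with $|\Sigma|\ge cH^{1+\gamma}$. The
corresponding sets $W$ lie in annuli of width $CH^{1-\gamma}$, which overlap at
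most $CH^{-\gamma}$ times. By \eqref{3.F} and \eqref{3.left}, at least half of
these sets satisfy
$$
  \int_W\Big(\frac{n(t_2)}\lambda\Big)^p\le CH^{1-2\gamma},\quad
  \int_W\frac{n(t_2)}\lambda\ge H^{-1+C\gamma}.
$$
Each of them contains a point $y$ with
$(n(y,t_2)/\lambda)^{1-p}\ge H^{-2+C\gamma}$. By \eqref{3.drift} and
\eqref{2.har}, $F(t_1)\ge H^{-2p/(1-p)+C\gamma}$ in $B_{\rho/2}(y)$. These disks
meet $\pa B_s$ for a set of radii $s\in[\frac1{16},\frac12]$ of measure at least
$H^{C\gamma}$. Hence, using \eqref{3.F} again,
$$
  H^{-2p/(1-p)+C\gamma}\le\int_{1/16}^{1/2}\max_{\pa B_s}F(t_1)ds
  \le C\|F(t_1)\|_{W^{1,1}(B_1)}\le C\|\sqrt{F(t_1)}\|_{H^1(B_1)}.
$$
This proves \eqref{3.energy} if $\gamma$ is small.

By Fatou's lemma, $\int_0^{1/2}d(t)^{-\beta}dt<\infty$, and so
$|\{d\le R^2\}|\le CR^{2\beta}$. Therefore, the times in $[0,\frac14]$ at which
$S$ meets $\overline{B_{1/8}}$ can be covered by $CR^{2\beta-2}$ intervals of
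length $R^2/2$.

{\em Step 5: Contradiction.} Fix $t_1\in(0,\frac14)\setminus E$. Since $\tau$ is
monotone, this covering shows that, for small $R$,
$$
  \big|\{s\le\tfrac1{16}:\tau(s+4R^{1-\gamma})>\tau(s)+R^2/2\}\big|
  \le CR^{2\beta-1-\gamma}.
$$
For $\gamma<2\beta-1$, the right-hand side is summable over dyadic $R$. Thus, we
can fix $H$ with $4H^2\le\operatorname{dist}(t_1,E)$ and a set $\Sigma$ of
positive measure whose elements are good for every $h<H$. We may assume that
$\tau$ varies by at most $H^2$ on $\Sigma$, and we set
$t_2=\inf_\Sigma\tau+2H^2$. The sets $W\times\{t_2\}$ lie in a compact set that
is disjoint from $S$ and independent of $h$. For small $h$, \eqref{3.left}
contradicts \eqref{3.off}.
\end{proof}

\begin{proposition}[Scale-uniform lower bound]\label{prop.lower}
There is $\lambda>0$, depending only on $\chi$, such that
{\rm(P$_{\lambda,\lambda}$)} holds.
\end{proposition}

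\begin{proof}
As $f$ is bounded, (P$_{\lambda,r}$) is trivially true for tiny $r$. It is
therefore sufficient to prove $Z(z_0,r)\ge\lambda$ for a regular pair with
$r\le\lambda$ and $f(z_0)\ge r^{-2}$, assuming (P$_{\lambda,r/2}$). We rescale
such that $r=1$. The parameters $\eta$, $N$, $R_1$, $G$, $\delta$, $G'$,
$\lambda$ below are chosen in this order.

{\em Step 1: Choice of a center.} We apply Lemma \ref{lem.select} repeatedly,
with $K=K_0$, $\eps=1/K_0$, $\vartheta=1$, and a fixed power of two
$\Lambda=\Lambda_0$. This gives regular pairs $(z_i,r_i)$ with
$r_i=\Lambda_0^{-i}$. Since $f$ is bounded, the second alternative occurs for
some $i=I\ge1$, that is, $Z(z_I,r_I)\ge c$. We translate such that $z_I=0$. Then
$|x_i|\le Cr_i$ and $-r_i^2/4\le t_i\le12r_i^2$. The numbers
$b_i=\bar v_{r_i}(z_i)$ satisfy $cb_i\le b_{i+1}\le Cb_i$.

For $r_I\le R\le1$, let $a(R)=b_i$, where $r_i$ is the smallest of these radii
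with $r_i\ge R$. Then $a(LR)\le CL^Ca(R)$ for $1\le L\le1/R$. By regularity,
$\bar v_R(y,s)\le C^{1+|y|/R}a(R)$ for $|s|\le4R^2$. Let $R\le1/4$, $|x|\le1$,
and $L=2+|x|/R$. Using the last bound at the scale $\min\{LR,1\}$, we obtain
\begin{equation}\label{3.up}
  \bar v_{R/8}(y,s)\le CL^Ca(R)\,C^{|y-x|/R}\quad\mbox{for }|s|\le5R^2.
\end{equation}
We apply \eqref{2.super} at time $t_i$, where $i$ is the first index with
$r_i\le R/10$, or $i=I$ if there is none. This gives
\begin{equation}\label{3.low}
  v(y,s)\ge ce^{-C|y|^2/R^2}a(R)\quad\mbox{for }R^2/4\le s\le8R^2.
\end{equation}

{\em Step 2: Mass collected by returning hotspots.} Let
$A=\{(y,s):s>0,\ sf\ge\eta\}$. For dyadic $R\in[r_I,\frac14]$, we define
$$
  D_R=\{z:R^2\le t\le4R^2,\ Q_{R/8}(z)\cap A\ne\emptyset\},\quad
  \psi_R(z)=\bigg(\frac{\bar v_{R/8}(z)}{a(R)}\bigg)^m\Big(2+\frac{|x|}R\Big)^{-N}.
$$
Let $\kappa_R$ be the maximum of $\psi_R$ over $D_R\cap\{|x|\le1\}$, or zero if
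this set is empty. For large $N$, \eqref{3.up} implies that
\begin{equation}\label{3.psi}
  \psi_R(z)\le C(2+|x|/R)^{-N/2}\quad\mbox{for }|x|\le1,\ R^2\le t\le4R^2.
\end{equation}
Consider a particle that is in $B_{R_*}$ at time $R_*^2$, with $R_*$ dyadic. We
follow it through the stages $[R^2,4R^2]$, $R=R_*,2R_*,\ldots$, and we stop it in
stage $R$ as soon as $(X_t,t)\in D_R$ or $|X_t|=1$. We claim that
\begin{equation}\label{3.loss}
  \mbox{the probability of being stopped in stage $R$ is at most }C_1(\kappa_R+R),
\end{equation}
where $C_1$ depends on $N$.

In stage $R$, let $U$ be given by \eqref{2.repr} with $t_0=R^2/2$, so that
$U\le v\le CU$. We measure lengths in units of $R$ and set
$\omega=(N^2+|x|^2)^{N/2}$. Then $|\na\omega|\le\omega$ and
$|\Delta\omega|\le\omega$. Outside $D_R$, $U$ solves the heat equation. Since
$m+1-\chi=3/2$, Lemma \ref{lem.grad} (i) gives there
\begin{align*}
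  \frac{(\pa_t+\Delta+\chi\na w\cdot\na)(U^{-m}\omega)}{U^{-m}\omega}
  &\le m\Big(-2\frac{\Delta U}U+(m+1)|\na\log U|^2-\chi\na w\cdot\na\log U\Big)\\
  &\phantom{xx}{}+C(1+Y)\\
  &\le m\Big(-\frac12+C\eta\Big)Y^2+C(1+Y)\le C,
\end{align*}
if $\eta$ is small. The constant does not depend on $N$. By It\^o's formula, the
expectation of
$$
  \Psi_R=(a(R)/v)^m(N^2+|x|^2/R^2)^{N/2}
$$
along the stopped path grows at most by a factor $C$ during stage $R$, again
independently of $N$. At time $4R^2$, we have $\Psi_{2R}\le C2^{-N/2}\Psi_R$ if
$|x|^2\ge2N^2R^2$, and $\Psi_{2R}\le C(N)$ otherwise, by \eqref{3.low}. Let $e_R$
be the expectation of $\Psi_R$ at time $R^2$, restricted to the paths that reach
stage $R$. For large $N$, we obtain $e_{2R}\le e_R/2+C(N)$, and hence
$e_R\le C(N)$.

At a stopping point, the interior of $Q_{R/16}$ does not meet $A$. Thus,
$v\le C\bar v_{R/8}$ and, by \eqref{3.psi},
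$\Psi_R\ge c/\psi_R\ge c/(\kappa_R+R)$. Markov's inequality gives
\eqref{3.loss}. The only exception is a particle that starts in $D_{R_*}$. In
that case, $\kappa_{R_*}\ge c(N)$ by \eqref{3.low}, and \eqref{3.loss} is trivial.

We fix a dyadic number $R_1\le1/4$ such that $C_1R_1\le1/4$.

{\em Step 3: Mass deposited by returning hotspots.} Let $0<\kappa_R\le\delta$
and $R/\kappa_R<R_1$. We claim that there are a dyadic number
$R'\in[4R,R/\kappa_R]$ and an event $\mathcal S_R$ with
\begin{equation}\label{3.supply}
  \mathbf P(\mathcal S_R)\ge c\lambda\kappa_R^\theta,
\end{equation}
on which the path meets $D_{R/2}\cup D_R\cup D_{2R}$ and is in $B_{R'}$ at time
$(R')^2$. Here, $D_{R/2}$ is defined by the same formula also if $R=r_I$.

Let $\kappa_R$ be attained at $z$, and let $L=2+|x|/R$. By \eqref{3.up}, Lemma
\ref{lem.select} applies at $z$ with $r=R/8$, $\vartheta=\eta/320$,
$a=CL^Ca(R)$, and $\eps=\bar v_r(z)/a$. By \eqref{3.low}, $\eps\ge ce^{-CL^2}$, so
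we can take $\Lambda=CL^2$. Since $z'\in A$, the set
$B_\rho(x')\times\{t'+\rho^2\}$ lies in $D_{R/2}\cup D_R\cup D_{2R}$. Let $R'$ be
dyadic and comparable to $CL^2R$, with $C$ large. By \eqref{3.psi},
$L\le C\kappa_R^{-2/N}$, and thus $R'\le R/\kappa_R$ for small $\delta$. We set
$$
  \mathcal S_R=\{X_{t'+\rho^2}\in B_\rho(x'),\ X_{(R')^2}\in B_{R'}\}.
$$
We apply Lemma \ref{lem.harnack} with radius $R'$ to the solution that starts
from $n1_{B_\rho(x')}$ at time $t'+\rho^2$. Then \eqref{3.spot} and
\eqref{2.hoelder} lead to
$$
  \mathbf P(\mathcal S_R)\ge c\lambda L^{-C}\eps^{5q/(4p)}
  =c\lambda L^{-C}\eps^{m\theta}\ge c\lambda\kappa_R^\theta L^{N\theta-C}.
$$
The exponents $C$ do not depend on $N$. This proves \eqref{3.supply} for large $N$.

{\em Step 4: Balance.} Let $R_0\ge r_I$ be the smallest dyadic number such that
$$
  \kappa_R\le\delta\ \mbox{ for }R_0\le R<R_1,\quad
  C_1\sum_{R_0\le R<R_1}\kappa_R\le\frac14.
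$$
By \eqref{3.loss}, a particle that is in $B_R$ at time $R^2$, where
$R_0\le R<R_1$, survives the stages $R,\ldots,R_1/2$ with probability at least
$1/2$.

It is sufficient to find surviving particles of total mass $G\lambda$, with $G$
large. Indeed, there is then a point $z=(x,R_1^2)$ with $|x|\le1$,
$n(z)\ge G\lambda/\pi$, and $Q_{R_1/16}(z)\cap A=\emptyset$. By \eqref{3.up},
\eqref{3.low}, and Lemma \ref{lem.grad} (ii), $\na w$ is bounded in a backward
cylinder of fixed size around $z$. Since $g\le\lambda^4$, \eqref{2.max},
\eqref{3.low}, and Lemma \ref{lem.harnack} give $Z(z_0,1)\ge cG\lambda\ge\lambda$.

Assume first that $R_0=r_I$ or $\kappa_{R_0/2}>\delta$. For any $G'$ and
sufficiently small $\lambda$, there are a dyadic number $R\in[2R_0,C(\delta)R_0]$
and a time $s\in[0,2R_0^2]$ such that
$$
  \int_{B_R}\zeta(s)\ge(G'\lambda)^pR_0^{2-2p}a(R_0)^q.
$$
If $R_0=r_I$, this follows from $Z(z_I,r_I)\ge c$. Otherwise, \eqref{3.psi} shows
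that $D_{R_0/2}$ contains a point with $|x|\le C(\delta)R_0$. We apply Lemma
\ref{lem.gain} with radius $R_0/16$ at the corresponding point of $A$. Its
assumptions hold with $K=K(\delta)$, by \eqref{3.up} and \eqref{3.low}. Now, if
$R\ge R_1$, Lemma \ref{lem.harnack} directly gives
$Z(z_0,1)\ge c(\delta)G'\lambda$. If $R<R_1$, it gives, with \eqref{2.hoelder},
$\int_{B_R}n(R^2)\ge c(\delta)G'\lambda$, and half of this mass survives. In both
cases, we conclude by choosing $G'$ large.

In the remaining case, $\sum_{R_0\le R<R_1}\kappa_R\ge1/(4C_1)-\delta$. We discard
all $R$ with $R/\kappa_R\ge R_1$. They contribute at most
$\sum_R\min\{\delta,R/R_1\}\le C\delta\log(1/\delta)$. To each remaining $R$, we
attach the interval $[R/2,R/\kappa_R]$. We select an $R$ with largest $\kappa_R$,
remove all $\widetilde R$ whose intervals meet that of $R$, and repeat. A removed
number satisfies $\kappa_{\widetilde R}\le\kappa_R$ and either
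$R\le\widetilde R\le2R/\kappa_R$ or
$\kappa_{\widetilde R}\le2\widetilde R/R<2$. Hence, each round removes a total of
at most $C\kappa_R\log(1/\kappa_R)$, and
$\sum_{\rm selected}\kappa_R\log(1/\kappa_R)\ge c$ for small $\delta$.

For each selected $R$, consider the paths in $\mathcal S_R$ that survive from
stage $R'$ on. These events are disjoint. Indeed, if $R<\widetilde R$ are
selected, then $R'<\widetilde R/2$ and $2\widetilde R<R_1$, so a path that
survives from stage $R'$ on cannot belong to $\mathcal S_{\widetilde R}$. Since
$\theta<1$, the surviving mass is at least
$$
  c\lambda\sum_{\rm selected}\kappa_R^\theta
  \ge\frac{c\lambda\,\delta^{\theta-1}}{\log(1/\delta)}\ge G\lambda,
$$
provided that $\delta$ is small.
\end{proof}


\section{Proof of Theorem \ref{thm}}\label{sec.proof}

Let $(n,v)$ solve \eqref{2.sys} on $[T-1,T)$, on a torus with periods at least
four. Assume that $v\ge1$ and that the mass of $n+v$ on the torus is at most $M$.
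We show that
\begin{equation}\label{4.goal}
  n+v+|\na v|\le C\quad\mbox{on }[T-c,T),
\end{equation}
where, from now on, the constants may depend on $M$. Note that Proposition
\ref{prop.lower} holds with the same $\lambda$ on every compact subinterval.

Estimate \eqref{4.goal} implies the theorem. If $T_{\max}<\infty$, the assumptions
hold near $T_{\max}$ after rescaling, by \eqref{2.mass}. Then $u\le n$ is bounded,
which is a contradiction. Under the additional hypotheses, the positivity of the
heat kernel on the torus gives $\inf V>0$, and \eqref{2.mass} bounds the masses
uniformly in time. Thus, \eqref{4.goal} applies on all time intervals of a fixed
length, with the same constants.

{\em Step 1: Dominant scales.} For $k\ge1$ and a small $\eta>0$, depending only
on $\chi$, we set
$$
  I_k=[T-4^{-k},T-4^{-k-1}],\quad r_k=2^{-k-4},\quad A=\{(T-t)f\ge\eta\}.
$$
Let $b_k$ be the maximum of $\bar v_{r_k}$ over $A\cap\{t\in I_k\}$, or zero if
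this set is empty. If $b_k>0$, then $1\le b_k\le C4^k$. We call $k$
{\em dominant} if $b_k>0$ and $b_j\le8^{|j-k|}b_k$ for all $j$. If $b_i>0$, a
maximizer $k$ of $j\mapsto b_j8^{-|j-i|}$ is dominant, and it satisfies
$8^{|k-i|}\le C4^k$. Hence,
\begin{equation}\label{4.cover}
  b_i>0\quad\Longrightarrow\quad k/3-C\le i\le2k+C\mbox{ for some dominant }k.
\end{equation}

Let $k$ be large and dominant, and let $b_k$ be attained at $z_k$. We claim that
\begin{equation}\label{4.up}
  \bar v_{r_j}(y,s)\le C^{1+|y-x_k|/r_k}8^{j-k}b_k
  \quad\mbox{for }s\in I_j,\ j\ge k-1.
\end{equation}
We write $v=\sum_{i\ge0}v_i$, where each $v_i$ solves the heat equation with the
potential $f1_{A^c}$. The function $v_0$ has the initial value $v(T-1/4)$. For
$i\ge1$, $v_i$ starts from zero and has the source $fv1_{A\cap\{t\in I_i\}}$. The
potential contributes a factor of at most $4^\eta\le2$ per interval. By
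\eqref{2.cell}, the averages of $v_i$ over disks of radius $r_j$ are at most
$C2^{j-i}8^{|i-k|}b_k$ on $I_j$, and this bound holds pointwise for $j\ge i+2$.
Thus, $\sum_{i\ge k-4}v_i$ obeys \eqref{4.up}.

For $i\le k-5$, let $G_i=v_i+2^{i-k}b_k$. From $I_{i+2}$ on, $G_i$ solves the heat
equation with a potential between $0$ and $\eta/(T-t)$. Let $\beta_j$ be the value
of $r_j\|\na\log G_i\|_\infty$ at the beginning of $I_j$. Lemma \ref{lem.grad}
(ii) and (iii) give
\begin{equation}\label{4.beta}
  \beta_{i+3}\le C(k-i),\quad \beta_{j+1}\le\tfrac34\beta_j+C\eta,
\end{equation}
where the last constant is absolute. Hence, $\beta_{k-1}\le C$. At the beginning
of $I_{k-1}$, the sum $G=\sum_{i\le k-5}G_i$ therefore satisfies
$G(y)\le C^{|y-x_k|/r_k}G(x_k)$. Moreover, $G(x_k)\le Cb_k$, by \eqref{2.super}
and $\bar v_{r_k}(z_k)=b_k$. The comparison principle now proves \eqref{4.up}.

By \eqref{4.up}, Lemma \ref{lem.select} applies at $z_k$ with $r=r_k$ and with
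$K$, $\eps$, $\vartheta$, $\Lambda$ independent of $k$. Then \eqref{3.spot} and
Lemma \ref{lem.harnack} yield
\begin{equation}\label{4.low}
  \int_{B_{r_k}(x_k)}\zeta(t)\ge cr_k^{2-2p}b_k^q
  \quad\mbox{for }T-4^{-k-3}\le t<T.
\end{equation}

{\em Step 2: Growth of $v$ near $x_k$.} We claim that, for the same times,
\begin{equation}\label{4.v}
  \int_{B_{r_k}(x_k)}v(t)^{3/5}\le Cr_k^2b_k^{3/5}.
\end{equation}
Let $j=k+l$ with $l\ge2$, and let $A_j=\{f\ge l^{-2}r_j^{-2}\}$. By
\eqref{2.super}, $v\ge cb_k$ in $B_{3r_k}(x_k)\times I_j$. At any point
$z\in A_j\cap(B_{2r_k}(x_k)\times I_j)$, we can thus apply Lemma \ref{lem.select}
with $r=r_j$, $\vartheta=l^{-2}$, $a=C8^lb_k$, $\eps=c8^{-l}$, and $\Lambda=Cl$.
We obtain a regular pair with $Z(z',\rho)\ge cl^{-4}$. By Lemma \ref{lem.harnack}
and \eqref{2.hoelder}, $\int_{B_\rho(x')}n(s)\ge cl^{-4}$ for
$2\rho^2\le s-t'\le3\rho^2$. Consequently,
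$$
  \int_{I_{j-1}\cup I_j\cup I_{j+1}}\int_{B_{Clr_j}(x)}n\ge cl^{-6}r_j^2.
$$
Because of the mass bound, at most $Cl^6$ of these disks are disjoint. Hence,
$A_j\cap(B_{2r_k}(x_k)\times I_j)$ is covered by $Cl^8$ $r_j$-cells.

We use \eqref{2.repr} with $t_0=T-4^{-k-2}$ and the set
$\bigcup_j(A_j\cap\{t\in I_j\})$. Since $\sum l^{-2}<\infty$, we have $v\le CU$.
By \eqref{4.up} and \eqref{2.cell}, the initial part and the sources outside
$B_{2r_k}(x_k)$ contribute at most $Cb_k(1+\sum_l8^le^{-c4^l})\le Cb_k$ in
$B_{r_k}(x_k)$. Each of the above cells contributes a function of mass at most
$C8^lb_kr_j^2$ with Gaussian tails on the scale $r_j$. By H\"older's inequality,
the integral of its power $3/5$ is at most $Cr_j^2(8^lb_k)^{3/5}$. As
$\sum_ll^84^{-l}8^{3l/5}<\infty$, this proves \eqref{4.v}.

{\em Step 3: Counting the dominant scales.} By \eqref{4.v} and H\"older's
inequality, every measurable set $W\subset B_{r_k}(x_k)$ satisfies
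$$
  \int_W\zeta(t)\le Cr_k^{2-2p}b_k^q\bigg(\int_Wn(t)\bigg)^p
  \bigg(\frac{|W|}{r_k^2}\bigg)^{1-p-5q/3}.
$$
The last exponent is positive. Together with \eqref{4.low}, this shows that
$B_{r_k}(x_k)$ carries a mass of $n(t)$ of at least $c$, even after an arbitrary
set of measure $cr_k^2$ has been removed.

Take finitely many large dominant indices whose mutual distances exceed a large
constant, and let $t$ be close to $T$. From each disk on the torus, we remove the
smaller ones. The remaining sets are disjoint, and each carries a mass of at
least $c$. Therefore, there are at most $C$ dominant indices.

{\em Step 4: Regularity.} By Step 3 and \eqref{4.cover}, for any $k_*$ there is
$k_1\in[k_*,C(k_*)]$ such that $b_k=0$ for $k_1\le k\le4k_1$. Let $t^*$ be the
first time after the beginning of $I_{k_1}$ at which $A$ is met, or $t^*=T$ if
there is none. The following estimates hold before $t^*$, if $k_*$ is large.

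At the end of $I_{k_1}$, Lemma \ref{lem.grad} (ii) gives
$r_{k_1}|\na w|\le Ck_1$. As in \eqref{4.beta}, we deduce that
$r_k|\na w|\le C\eta$ on $I_k$ for $k\ge2k_1$, with an absolute constant. By
\eqref{2.max} and the mass bound, $n\le C4^{2k_1}$ at the end of $I_{2k_1}$. By
Duhamel's formula, $\|n\|_\infty+1$ grows at most by the factor $\sqrt2$ on each
later interval, since $\eta$ is small. Thus,
$$
  n\le C4^{2k_1}2^{(k-2k_1)/2}\quad\mbox{on }I_k,\ k>2k_1.
$$
For $k\ge4k_1$, this gives $(T-t)f\le C8^{-k_1}<\eta$. By continuity, $t^*=T$.

It follows that $f\le C(T-t)^{-1/4}$ on $[T-c,T)$. Duhamel's formula then bounds
$v$ and $\na v$, and \eqref{2.max} bounds $n$, on a smaller interval of the same
form. This proves \eqref{4.goal} and Theorem \ref{thm}. \qed

\begin{remark}[Role of the assumptions]\label{rem.scope}\rm
Lemma \ref{lem.harnack} needs $p<1/\chi^2$, and Step 4 of Lemma \ref{lem.gain}
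needs $p>1/5$. This is the origin of the condition $\chi<\sqrt5$, which we do not
claim to be sharp. These exponents also use the equality of the diffusion
constants. The shape of $\Omega$ enters through the explicit heat kernel in Lemmas
\ref{lem.grad} and \ref{lem.select}. The removal term $-uV$ is used only to bound
the masses in \eqref{2.mass}.
\qed
\end{remark}


\begin{appendix}
\section{A weak Harnack inequality}

We use the following lemma of Bombieri and Giusti \cite{BoGi72}; see
\cite{Mos71} and \cite[Lemma 2.2.6]{Sal02}.

\begin{lemma}[Bombieri--Giusti]\label{lem.BG}
Let $(\mathcal C_\tau)_{1/2\le\tau\le1}$ be increasing sets whose measures lie in
$[1/C_0,C_0]$, and let $\zeta>0$ be bounded. Assume that
$|\mathcal C_1\cap\{\log\zeta>s\}|\le C_0/s$ for $s>0$ and that
$$
  \|\zeta\|_{L^2(\mathcal C_\tau)}
  \le\big(C_0(\tau'-\tau)^{-C_0}\big)^{1/\alpha-1/2}\|\zeta\|_{L^\alpha(\mathcal C_{\tau'})}
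  \quad\mbox{for }\tau<\tau',\ 0<\alpha\le1.
$$
Then $\|\zeta\|_{L^2(\mathcal C_{1/2})}$ is bounded by a constant depending only
on $C_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.harnack}]
Only $f,g\ge0$ will be used. We may assume that $r=1$, $z=0$, and
$\int_{B_1}\zeta(0)=1$. Let $\xi=\na\log n$ and $J=p\xi+(q-p\chi)\na w$. Dividing
the equations by $n$ and $v$, respectively, we find that
$$
  \pa_t\log\zeta\ge\diver J+\mathcal Q_0,\quad
  \mathcal Q_0=p|\xi|^2-p\chi\,\xi\cdot\na w+q|\na w|^2.
$$
Set $\mathcal Q_\alpha=\mathcal Q_0-\alpha J\cdot\na\log\zeta$. Then
$$
  \mathcal Q_1=p(1-p)|\xi|^2-p\big(2q+\chi(1-p)\big)\xi\cdot\na w
  +q(1-q+p\chi)|\na w|^2.
$$
The form $\mathcal Q_0$ is positive definite if $p\chi^2<4q$, and $\mathcal Q_1$
is positive definite if $4q^2+p\chi^2(1-p)^2<4(1-p)q$. By \eqref{2.exp}, these
conditions read $p<1/2$ and $p\chi^2<1$. As $\mathcal Q_\alpha$ is affine in
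$\alpha$, we have $\mathcal Q_\alpha\ge c(|J|^2+|\na\log\zeta|^2)$ for
$0\le\alpha\le1$. With $\sigma=\zeta/(1+\zeta)$, the chain rule gives
\begin{equation}\label{a.1}
  \pa_t\zeta^\alpha\ge\alpha\diver(\zeta^\alpha J)+\alpha\zeta^\alpha\mathcal Q_\alpha,
  \quad
  \pa_t\log(1+\zeta)\ge\diver(\sigma J)+\sigma\mathcal Q_{1-\sigma}.
\end{equation}

Let $\mathcal C_\tau=B_{(1+\tau)K}\times(t_0,-(2-\tau)/(2K))$ for $0\le\tau\le1$.
Let $\varphi$ be a cutoff function that equals one in $\mathcal C_\tau$ and
vanishes on the top and on the lateral boundary of $\mathcal C_{\tau'}$. Testing
the first inequality in \eqref{a.1} with $\varphi^2$ and using Young's inequality,
we obtain, uniformly for $0<\alpha\le1$,
\begin{equation}\label{a.2}
  \sup_s\int\varphi^2\zeta^\alpha(s)+\iint|\na(\varphi\zeta^{\alpha/2})|^2
  \le\frac C{(\tau'-\tau)^2}\iint_{\mathcal C_{\tau'}}\zeta^\alpha.
\end{equation}
By Ladyzhenskaya's inequality,
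$\|\zeta^\alpha\|_{L^2(\mathcal C_\tau)}
\le C(\tau'-\tau)^{-2}\|\zeta^\alpha\|_{L^1(\mathcal C_{\tau'})}$.
Iteration over dyadic exponents, followed by H\"older's inequality, gives the
second assumption of Lemma \ref{lem.BG}.

For the first assumption, let $\phi\in C_0^\infty(B_1)$ equal one in $B_{1/2}$, and
set $\ell(s)=1+8K^2|s|$ and $\omega=\ell^{-2}\phi(x/\ell)^2$. Then
$\pa_s\omega=-\diver(\omega x\ell'/\ell)$ and $|\na\omega|\le C\sqrt\omega$. The
second inequality in \eqref{a.1} yields
$$
  \frac d{ds}\int\omega\log(1+\zeta)
  \ge\int_{B_\ell}\sigma\big(\omega\mathcal Q_{1-\sigma}
  -C\sqrt\omega\,(|J|+|\na\log\zeta|)\big)\ge-C.
$$
We integrate up to $s=0$ and use $\log(1+\zeta)\le\zeta$. This shows that
$\iint_{\mathcal C_1}\log(1+\zeta)\le C$.

Lemma \ref{lem.BG} now gives $\|\zeta\|_{L^2(\mathcal C_{1/2})}\le C$. The
assertion follows from \eqref{a.2} with $\alpha=1$, $\tau=0$, and $\tau'=1/2$.
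\end{proof}
\end{appendix}


\end{document}
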